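\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KP}{\mathsf{KP}}
\newcommand{\ACA}{\mathsf{ACA}_0}
\newcommand{\ATR}{\mathsf{ATR}_0}
\newcommand{\SAC}{\Sigma^1_1\text{-}\mathsf{AC}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathsf{CA}_0}
\newcommand{\BI}{\mathsf{BI}}
\newcommand{\TI}{\mathsf{TI}({<}\mathrm{BH})}
\newcommand{\Red}{\Pi_1\text{-}\mathsf{Red}}
\newcommand{\FP}{\Sigma_1\text{-}\mathsf{FP}}
\newcommand{\LFP}{\Sigma_1\text{-}\mathsf{LFP}}
\newcommand{\SBS}{\mathsf{SBS}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\HC}{\mathsf{HC}}
\newcommand{\AxBeta}{\mathsf{Beta}}
\newcommand{\WO}{\mathsf{WO}}
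\newcommand{\Min}{\mathsf{Min}}
\newcommand{\RFN}{\mathsf{RFN}}
\newcommand{\M}{\mathfrak{M}}

\begin{document}

\title[Reduction and fixed points over Kripke--Platek set theory]{The strength of reduction and fixed point principles over Kripke--Platek set theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The word ``separation'' can refer to forming the set of all elements with a given property, or to finding a set that divides two disjoint classes. Over Kripke--Platek set theory $\KP$, $\Sigma_1$ separation in the first sense is as strong as $\Pi^1_2$ comprehension with bar induction. In the second sense it is the $\Pi_1$ reduction principle of B\"artschi and J\"ager, whose strength has been open. We prove that $\Pi_1$ reduction does not raise the proof-theoretic ordinal of $\KP$. Its consequences in second-order arithmetic are exactly those of $\ATR$ with transfinite induction below the Bachmann--Howard ordinal. We also determine the second-order consequences of the fixed point principles of J\"ager and Steila. In particular, the existence of fixed points for monotone $\Sigma_1$ operators does not imply the existence of least fixed points. The proofs build models from an ordinal notation system that is assumed to be ill-founded, and then remove this false assumption with G\"odel's second incompleteness theorem.
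\end{abstract}

\maketitle

\section{Introduction}

A set theorist who speaks of \emph{separation} means that a property cuts a subset out of any given set. A recursion theorist means that, given two incompatible properties, some set contains everything with the first and nothing with the second. The distance between the two notions varies. For $\Sigma^0_1$ properties of numbers it is the distance between $\ACA$ and $\mathsf{WKL}_0$. For $\Sigma^1_1$ properties it is the distance between $\PCA$ and $\ATR$. For $\Sigma^1_2$ properties the two notions are equivalent \cite{simpson}.

This paper measures the distance for $\Sigma_1$ properties in Kripke--Platek set theory with infinity, $\KP$. Here B\"artschi and J\"ager \cite{bj-red} call the recursion theorist's principle \emph{$\Pi_1$ reduction}, or $\Red$. It is the schema
$$\forall x\in a\,\neg\big(\varphi(x)\wedge\psi(x)\big)\to\exists z\,\forall x\in a\big((\varphi(x)\to x\in z)\wedge(\psi(x)\to x\notin z)\big),$$
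where $\varphi$ and $\psi$ are $\Sigma_1$ formulas with parameters. Their work left the strength of $\KP+\Red$ open. The evident bounds are far apart. Below lies $\KP$, whose ordinal is the Bachmann--Howard ordinal $\mathrm{BH}$. Above lies $\KP$ with $\Sigma_1$ Separation, which has the strength of $\Pi^1_2$ comprehension with bar induction. The axiom $\AxBeta$, which says that every well-founded relation has a Mostowski collapse, makes $\Sigma^1_2$ formulas $\Sigma_1$. So in its presence $\Red$ does yield $\Pi^1_2$ comprehension.

We show that without $\AxBeta$ the lower bound is the correct one. Let $L_2$ be the language of second-order arithmetic, and let $\TI$ be transfinite induction for all $L_2$ formulas up to each ordinal below $\mathrm{BH}$.

\begin{theorem}\label{main}
The theories $\KP+\Red$ and $\ATR+\TI$ prove the same $L_2$ sentences. Consequently $\KP+\Red$ is $\Pi^1_1$-conservative over $\KP$, and its proof-theoretic ordinal is $\mathrm{BH}$.
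\end{theorem}

The argument also applies to a family of principles studied by J\"ager and Steila \cite{js}. The principles $\FP$ and $\LFP$ say that every set-bounded monotone $\Sigma_1$ operator has a fixed point and a least fixed point, respectively. Subset-bounded separation, $\SBS$, allows quantification over the subsets of a set. The principle $\BPI$ says that no $\Sigma_1$ function injects the universe into a set. J\"ager and Steila proved that over $\KP+V=L$ each of these is equivalent to $\Sigma_1$ Separation. To our knowledge, their strength over $\KP$ alone has not been determined. We write $\HC$ for the statement that every set is countable.

\begin{theorem}\label{general}
In each of the following items, the set theories listed prove exactly the same $L_2$ sentences as the theory before the colon.
\begin{enumerate}
\item $\SAC+\TI$: the theories $\KP$ and $\KP+\HC+\neg\AxBeta$.
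\item $\ATR+\TI$: the theories $\KP+\Red$, $\KP+\FP$, and
$$\KP+\Red+\FP+\BPI+\HC+\neg\AxBeta.$$
\item $\PCA+\TI$: the theories $\KP+\LFP$, $\KP+\SBS$, and
$$\KP+\Red+\LFP+\SBS+\BPI+\HC+\neg\AxBeta.$$
\end{enumerate}
\end{theorem}

Thus $\FP$ and $\BPI$ leave the ordinal of $\KP$ unchanged, while $\LFP$ and $\SBS$ stay within $\Pi^1_1$ comprehension with bar induction.

J\"ager \cite{jaeger-stage} proved that $\FP$ implies $\LFP$ over $\KP+\AxBeta$. The hypothesis $\AxBeta$ cannot be dropped, even for transitive models of the least possible height.

\begin{theorem}\label{transitive}
There are admissible sets $A_0$ and $A_1$ of height $\omega_1^{\mathrm{CK}}$ such that:
\begin{enumerate}
\item $A_0$ satisfies $\Red$, $\FP$, and $\BPI$, but not $\LFP$;
\item $A_1$ satisfies $\Red$, $\LFP$, $\SBS$, and $\BPI$, but not $\Sigma_1$ Separation.
\end{enumerate}
\end{theorem}

The closest earlier work is that of J\"ager and Rathjen \cite{jr}. For several subsystems $T$ of second-order arithmetic, including $\ATR$ and $\PCA$, they showed that the $L_2$ theorems of the admissible extension of $T$ are those of $T+\TI$. Item (1) of Theorem \ref{general} is a general form of this pattern. The new content of items (2) and (3) is that the set-theoretic principles above, whose hypotheses quantify over the whole universe, add no $L_2$ theorems to those extensions. The methods also differ. J\"ager and Rathjen develop a new ramified proof system, whereas we use only the classical ordinal analysis of $\KP$ and of bar induction, as a black box. In admissible set theory without foundation, fixed point principles were analyzed by Probst \cite{probst}, and reduction principles by B\"artschi and J\"ager \cite{bj-gamma}.

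Our models come from $\omega$-models that mistake an ill-founded order for a well-order. The sets coded in such a model, with ranks in the well-founded part of the order, form an admissible class. This is a variant of the standard part constructions of Ville and Friedman \cite{barwise,friedman-models}. By overspill, disjoint $\Sigma_1$ properties in this class extend to disjoint $\Sigma^1_1$ properties in the $\omega$-model. To obtain exact bounds we must take the order to be a proper initial segment of $\mathrm{BH}$, although these are all well-founded. The second incompleteness theorem allows us to do so.

The paper is organized as follows. In \textsection\ref{prelim} we define the principles and state the results that we quote. In \textsection\ref{omega} we prove a conservation theorem for sentences that hold in $\omega$-models of the kind just described. In \textsection\ref{classes} we construct the admissible classes. In \textsection\ref{reduction} we prove Theorems \ref{main} and \ref{general}, and in \textsection\ref{models} we prove Theorem \ref{transitive}.

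\section{Preliminaries}\label{prelim}

\subsection{Set theories}

The axioms of $\KP$ are Extensionality, Pair, Union, Infinity, $\Delta_0$ Separation, $\Delta_0$ Collection, and $\in$-induction for all formulas. We freely use $\Sigma$ Replacement and $\Sigma$ recursion \cite[Chapter~I]{barwise}. A $\Sigma_1$ formula is a block of existential quantifiers followed by a $\Delta_0$ formula. We regard $L_2$ as part of the language of set theory, with its variables ranging over the elements and subsets of $\omega$. Then $\KP$ extends $\ACA$.

A \emph{$\Sigma_1$ operator} is a function $F$ on the whole universe whose graph is defined by a $\Sigma_1$ formula with parameters. It is \emph{set-bounded} if there is a set $a$ with $F(x)\subseteq a$ for all $x$. It is \emph{monotone} if $x\subseteq y$ implies $F(x)\subseteq F(y)$. In the following schemata, the assertion that a formula defines an operator is a hypothesis of the instance.

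\begin{itemize}
\item $\FP$: every set-bounded monotone $\Sigma_1$ operator has a fixed point.
\item $\LFP$: every such operator has a fixed point that is included in all of its fixed points.
\item $\BPI$: no $\Sigma_1$ operator is an injection of the universe into a set.
\item $\SBS$: if $\varphi,\psi$ are $\Sigma_1$ and $\varphi(x,y)\leftrightarrow\neg\psi(x,y)$ for all $x\in a$ and $y\subseteq a'$, then $\{x\in a:\exists y\subseteq a'\,\varphi(x,y)\}$ is a set.
\end{itemize}

\subsection{Second-order arithmetic}

We identify each of $\ACA$, $\SAC$, $\ATR$, and $\PCA$ with a single sentence axiomatizing it. Each of these theories is contained in the next. In $\SAC$, the $\Sigma^1_1$ formulas are closed under number quantifiers and $\Delta^1_1$ comprehension holds. The theory $\BI$ is $\ACA$ together with transfinite induction for all $L_2$ formulas along all well-orders. It contains $\ATR$. All of this can be found in \cite{simpson}.

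\begin{theorem}\label{quoted}
The following hold over $\ACA$.
\begin{enumerate}
\item $\ATR$ is equivalent to $\Sigma^1_1$ separation, that is, to the existence of a separating set for any two incompatible $\Sigma^1_1$ properties of numbers \cite[Theorem~V.5.1]{simpson}.
\item $\ATR$ is equivalent to the existence of fixed points for positive arithmetical operators with parameters \cite{avigad}.
\item $\PCA$ is equivalent to the existence, for each sequence of trees $(T_k)$, of the set of all $k$ such that $T_k$ has a path \cite[Lemma~VI.1.1]{simpson}.
\item A $\Sigma^1_1$ formula that holds of all well-orders holds of some ill-founded linear order \cite[Theorem~V.1.9]{simpson}.
\end{enumerate}
\end{theorem}

A set $W\subseteq\omega$ codes the $\omega$-model $\M$ whose sets are the columns $(W)_i$. For an $L_2$ formula $\theta$, let $\theta^W$ be the arithmetical formula obtained by restricting the set quantifiers to these columns. We also write $\M\models\theta$ for $\theta^W$.

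\subsection{Ordinal analysis}

Fix the usual primitive recursive notation system $\prec$ for the ordinals below $\mathrm{BH}$. For a notation $\alpha$, let $\prec_\alpha$ be the order below $\alpha$, and let $\WO(\alpha)$ say that $\prec_\alpha$ is a well-order. The schema $\TI$ consists of ordinary induction and of transfinite induction along each $\prec_\alpha$, for all $L_2$ formulas. We use the ordinal analysis of $\KP$ and $\BI$ in the following standard form; see \cite{jaeger82,bfps,pohlers,rathjen}.

\begin{theorem}\label{analysis}
\leavevmode
\begin{enumerate}
\item Both $\KP$ and $\BI$ prove every instance of $\TI$.
\item Every $\Pi^1_1$ sentence provable in $\KP$ or in $\BI$ is provable in $\ACA+\WO(\alpha)$ for some notation $\alpha$.
\end{enumerate}
\end{theorem}

\section{From $\omega$-models to provability}\label{omega}

In this section we show that, to prove a sentence from $\SAC+\TI$, it is enough to verify it in $\omega$-models that are wrong about well-foundedness.

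\subsection{A reflection rule}

The first lemma is a rule form of the connection between transfinite induction and $\omega$-model reflection found by Friedman \cite{friedman-systems}; see also \cite{jaeger-strahm}.

\begin{lemma}\label{rule}
Let $\theta$ be an $L_2$ sentence. If $\KP\vdash\forall W\,\theta^W$, then $\ACA+\TI\vdash\theta$.
\end{lemma}

\begin{proof}
By Theorem \ref{analysis} there is $\alpha$ such that $\ACA+\WO(\alpha)\vdash\forall W\,\theta^W$. Let $\mathfrak N=(N,\mathcal S)$ be a countable model of $\ACA+\TI$. We add a generic enumeration of $\mathcal S$.

A condition is a sequence $p=\langle X_i:i<k\rangle$ of sets that is coded in $\mathfrak N$, where $k\in N$. Conditions are ordered by end-extension. For first-order formulas with a new predicate $W$ and parameters from $N$, define forcing in the usual way:
\begin{itemize}
\item $p$ forces an atomic formula of arithmetic iff it is true in $N$;
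\item $p$ forces $n\in(W)_i$ iff $i<k$ and $n\in X_i$;
\item $p$ forces a disjunction iff it forces a disjunct, and an existential formula iff it forces an instance;
\item $p$ forces $\neg\chi$ iff no extension of $p$ forces $\chi$.
\end{itemize}
For each formula this relation is definable in $\mathfrak N$. Take a filter meeting all $\mathfrak N$-definable dense classes, and let $W\subseteq N$ be the set it determines. By induction on formulas, a statement is true in $(N,W)$ iff some condition in the filter forces it. By density, the columns of $W$ are exactly the members of $\mathcal S$.

Fix a formula $\chi(x)$ and a condition $p$. Suppose that some extension of $p$ forces $\chi(\beta)$ for some $\beta\prec\alpha$. By transfinite induction in $\mathfrak N$ there is a least such $\beta$. An extension of $p$ that forces $\chi(\beta)$ then forces $\neg\chi(\gamma)$ for all $\gamma\prec\beta$. If there is no such $\beta$, then $p$ forces $\neg\chi(\gamma)$ for all $\gamma\prec\alpha$. So, by genericity, every nonempty $(N,W)$-definable set of notations below $\alpha$ has a least element. The same argument applies to the usual order of $N$.

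Therefore $N$, together with the sets definable in $(N,W)$, is a model of $\ACA+\WO(\alpha)$. It satisfies $\theta^W$, which means that $\mathfrak N\models\theta$.
\end{proof}

\subsection{Assuming ill-foundedness}

The next lemma adapts Kreisel's observation that $T+\neg\mathsf{Con}(T)$ is $\Pi^0_1$-conservative over $T$.

\begin{lemma}\label{goedel}
Let $T$ be a finite subtheory of $\KP$ that proves $\ACA$. There is a notation $\alpha$ such that $T+\neg\WO(\alpha)$ is $\Pi^1_1$-conservative over $T$.
\end{lemma}

\begin{proof}
Let $\mathsf{Tr}(e)$ be a universal $\Pi^1_1$ formula, and let $\RFN(T)$ be the sentence
$$\forall e\,\big(\mathsf{Pr}_T(\ulcorner\mathsf{Tr}(\dot e)\urcorner)\to\mathsf{Tr}(e)\big).$$
Up to logical equivalence it is $\Pi^1_1$. Since $\KP$ has partial truth predicates and full induction on $\omega$, it proves uniform reflection for each of its finite subtheories \cite{kreisel-levy}. So by Theorem \ref{analysis} there is $\alpha$ with $\ACA+\WO(\alpha)\vdash\RFN(T)$.

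Suppose that $\chi$ is a $\Pi^1_1$ sentence and $T+\neg\WO(\alpha)\vdash\chi$. Then $T+\neg\chi$ proves $\WO(\alpha)$, hence $\RFN(T)$, and hence $\mathsf{Pr}_T(\ulcorner\chi\urcorner)\to\chi$. So $T+\neg\chi$ proves $\neg\mathsf{Pr}_T(\ulcorner\chi\urcorner)$, which is its own consistency. By the second incompleteness theorem it is inconsistent. Thus $T\vdash\chi$.
\end{proof}

Let $\Min(\Lambda)$ say that $\Lambda$ is a linear order in which every nonempty $\Sigma^1_1$ or $\Pi^1_1$ class, with parameters, has a least element. Using universal formulas, this is a single $L_2$ formula over $\ACA$.

\begin{definition}[$\KP$]
A \emph{suitable pair} $(\M,\Lambda)$ consists of a coded $\omega$-model $\M$ and a linear order $\Lambda\in\M$ such that $\M\models\SAC\wedge\Min(\Lambda)$, but $\Lambda$ is not a well-order.
\end{definition}

\begin{theorem}\label{transfer}
Let $\theta$ be an $L_2$ sentence. Suppose $\KP$ proves that $\M\models\theta$ for every suitable pair $(\M,\Lambda)$. Then $\SAC+\TI\vdash\theta$.
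\end{theorem}

\begin{proof}
Let $T$ be a finite subtheory of $\KP$ that proves $\ACA$ and the assumed statement about suitable pairs. Take $\alpha$ for $T$ as in Lemma \ref{goedel}, and let $\eta$ be the sentence
$$\big(\SAC\wedge\Min(\prec_\alpha)\big)\to\theta.$$
Provably in $\ACA$, the relation $\prec_\alpha$ is a linear order that belongs to every coded $\omega$-model of $\ACA$. Taking $\Lambda$ to be $\prec_\alpha$, we see that $T+\neg\WO(\alpha)\vdash\forall W\,\eta^W$. This sentence is $\Pi^1_1$, so $T$ proves it. By Lemma \ref{rule}, $\ACA+\TI\vdash\eta$. Finally, $\SAC+\TI$ proves the antecedent of $\eta$.
\end{proof}

\section{Admissible classes from $\omega$-models}\label{classes}

Throughout this section we work in $\KP$ with a fixed suitable pair $(\M,\Lambda)$. We write $<$ for the order of $\Lambda$, and we use $\Lambda$ also for its field. Statements about arbitrary formulas are schemata.

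\subsection{The well-founded part}

Let $I$ be the class of all $b\in\Lambda$ such that $\{a:a<b\}$ is isomorphic to an ordinal. Call this ordinal $|b|$. The class $I$ is a $\Sigma_1$ initial segment of $\Lambda$, and it need not be a set.

\begin{lemma}[$\KP$]\label{spill}
\leavevmode
\begin{enumerate}
\item $\Lambda\setminus I$ is nonempty and has no least element.
\item If $S\subseteq\Lambda$ is $\Sigma^1_1$-definable in $\M$ and includes $\Lambda\setminus I$, then $S$ meets $I$.
\item Every $b\in I$ has an immediate successor $b+1\in I$, and some element of $I$ has infinitely many predecessors.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $J\subseteq I$ is a set and an initial segment. By $\Sigma$ Replacement, the map $a\mapsto|a|$ on $J$ is a set, and it is an isomorphism onto an ordinal. Since $\Lambda$ is not a well-order, it follows that $I\ne\Lambda$. It also follows that $b\in I$ whenever all $a<b$ are in $I$.

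(2) By $\Min(\Lambda)$, the set $S$ has a least element. By (1), that element cannot lie in $\Lambda\setminus I$.

(3) An element $b\in I$ is not maximal, so $b+1$ exists by $\Min(\Lambda)$. All predecessors of $b+1$ are in $I$, so $b+1\in I$. For the last claim, apply (2) to the set of elements with infinitely many predecessors.
\end{proof}

\subsection{Coding sets by graphs}

We use a ranked version of the familiar coding of hereditarily countable sets; compare \cite[\textsection VII.3]{simpson} and the $\alpha$-trees of \cite{jr}.

\begin{definition}
A \emph{graph} is a triple $G=(D,E,\rho)$ in $\M$, where $D\subseteq\omega$, $E\subseteq D^2$, and $\rho\colon D\to\Lambda$ satisfies $\rho(m)<\rho(n)$ whenever $mEn$. It has \emph{height at most $b$} if $\rho(n)\le b$ for all $n\in D$. It is \emph{small} if this holds for some $b\in I$.

Write $m\approx n$ if $m$ and $n$ have the same $E$-predecessors. The graph is \emph{full} if $m\approx n$ and $nEk$ imply $mEk$.
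\end{definition}

If $G$ is small, then $n\mapsto|\rho(n)|$ is an ordinal ranking of $E$. So induction along $E$ is available for all formulas, and $\Sigma$ recursion gives the \emph{collapse}
$$\pi_G(n)=\{\pi_G(m):mEn\}.$$
Its range $t_G$ is a transitive set. We define the transitive class
$$A=A(\M,\Lambda)=\bigcup\{t_G:G\text{ is a small graph}\}.$$
When forming disjoint unions of graphs or adding nodes, we tacitly renumber the nodes.

\begin{lemma}[$\KP$]\label{full}
Let $G=(D,E,\rho)$ be a small graph with collapse $\pi$.
\begin{enumerate}
\item If $G$ is full, then $m\approx n$ iff $\pi(m)=\pi(n)$, and $mEn$ iff $\pi(m)\in\pi(n)$.
\item There is a small full graph with the same nodes and the same collapse as $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $m\approx n$ implies $\pi(m)=\pi(n)$. We prove the converse by induction on $m$ along $E$. Suppose $\pi(m)=\pi(n)$. Each $kEm$ has the same collapse as some $lEn$, and each $lEn$ has the same collapse as some $kEm$. In both cases $k\approx l$ by the induction hypothesis. Fullness now gives $m\approx n$. For the second claim, if $\pi(m)\in\pi(n)$, then $m\approx l$ for some $lEn$, so $mEn$. The converse is immediate.

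(2) For $c\in\Lambda$ let $D_c=\{n\in D:\rho(n)\le c\}$, and let
$$R_c=\{(m,n)\in D_c^2:\pi(m)=\pi(n)\}.$$
By induction along $E$, this is the only relation $R\subseteq D_c^2$ such that, for all $m,n\in D_c$,
\begin{equation}\label{bisim}
mRn\iff(\forall kEm)(\exists lEn)\,kRl\ \wedge\ (\forall lEn)(\exists kEm)\,kRl.
\end{equation}
Hence $\{c:R_c\notin\M\}$ is $\Pi^1_1$-definable in $\M$. Suppose it is nonempty, and let $c$ be its least element. By $\Sigma^1_1$ choice in $\M$, the union $R'=\bigcup_{a<c}R_a$ belongs to $\M$. But $R_c$ is defined by the right side of (\ref{bisim}) with $R'$ in place of $R$. So $R_c\in\M$, a contradiction.

Thus the relation $\pi(m)=\pi(n)$ belongs to $\M$. So do
$$E'=\{(m,n):\pi(m)\in\pi(n)\}\quad\text{and}\quad\rho'(n)=\min\{\rho(l):\pi(l)=\pi(n)\}.$$
Suppose $mE'n$, and let $l$ attain the minimum for $n$. Some $kEl$ has $\pi(k)=\pi(m)$, so $\rho'(m)\le\rho(k)<\rho(l)=\rho'(n)$. Therefore $(D,E',\rho')$ is a small graph. It is full, and its collapse is $\pi$.
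\end{proof}

By taking a disjoint union and applying Lemma \ref{full}, we see that any finitely many elements of $A$ lie in $t_G$ for a single small full graph $G$.

If $G$ is small and $Y\in\M$ is a set of its nodes, let $G[Y]$ be $G$ with one new node $*$ whose predecessors are the elements of $Y$. If $G$ has height at most $b\in I$, we give $*$ the rank $b+1$. So $G[Y]$ is small.

\begin{lemma}[$\KP$]\label{subsets}
Let $G=(D,E,\rho)$ be a small graph with collapse $\pi$.
\begin{enumerate}
\item If $Y\subseteq D$ is in $\M$, then $\pi[Y]\in A$. If $y\in A$, then $\pi^{-1}[y]\in\M$. Hence the subsets of $t_G$ in $A$ are exactly the sets $\pi[Y]$ with $Y\subseteq D$ in $\M$.
\item $\omega\in A$, and the subsets of $\omega$ in $A$ are exactly the sets of $\M$.
\item $\pi\in A$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The node $*$ of $G[Y]$ collapses to $\pi[Y]$. Given $y\in A$, form the disjoint union of $G$ with a small graph having a node $k$ that collapses to $y$, and make it full. Then $\pi^{-1}[y]$ is the set of predecessors of $k$ that lie in $D$.

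(2) Take $\omega$ with its usual order, and give $n$ the $n$th element of $\Lambda$ as its rank. By Lemma \ref{spill}(3) this is a small graph. Its collapse is the identity, so (1) applies.

(3) Start with the disjoint union of $G$ and the graph from (2). For each $n\in D$, add nodes for $\{n\}$ and $\{n,\pi(n)\}$, and above them a node for the pair $(n,\pi(n))$. Then add one node above all these pairs. The resulting graph belongs to $\M$, and its height has grown by three. Its top node collapses to $\pi$.
\end{proof}

\subsection{Translating $\Sigma_1$ formulas}

A $\Sigma_1$ statement about $A$ becomes a $\Sigma^1_1$ statement about $\M$ once we bound the height of its witnesses.

\begin{lemma}[$\KP$]\label{translate}
Let $G=(D,E,\rho)$ be a small graph with collapse $\pi$, and let $\varphi(x,y)$ be a $\Sigma_1$ formula with parameters from $t_G$. There is a $\Sigma^1_1$ formula $\varphi^*(b,n,Y)$ with parameters from $\M$ such that, for all $n\in D$ and all $Y\subseteq D$ in $\M$:
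\begin{enumerate}
\item if $b\le c$, then $\M\models\varphi^*(b,n,Y)\to\varphi^*(c,n,Y)$;
\item $A\models\varphi(\pi(n),\pi[Y])$ iff $\M\models\varphi^*(b,n,Y)$ for some $b\in I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be a graph and let $G'=(D',E',\rho')$ be a full graph. Call a map $j$ from the nodes of $H$ to $D'$ a \emph{morphism} if, for all nodes $m$ of $H$ and all $k\in D'$,
$$kE'j(m)\iff k\approx j(l)\text{ for some predecessor $l$ of $m$ in $H$}.$$
This is an arithmetical condition. If both graphs are small, then $j$ is a morphism iff $\pi_{G'}\circ j=\pi_H$. The forward direction is an induction along $H$, and the backward direction follows from Lemma \ref{full}(1).

Fix nodes $\vec p$ of $G$ that collapse to the parameters of $\varphi$. Let $\varphi^*(b,n,Y)$ say that there are a full graph $G'=(D',E',\rho')$ of height at most $b$ and a morphism $j\colon G[Y]\to G'$ such that
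$$(D',E')\models\varphi\big(j(n),j(*),j(\vec p)\big),$$
where equality is interpreted by $\approx$. This formula is $\Sigma^1_1$, and (1) is clear.

Suppose that $\varphi^*(b,n,Y)$ holds with $b\in I$. Then $G'$ is small, so by Lemma \ref{full}(1) the transitive set $t_{G'}\subseteq A$ satisfies $\varphi(\pi(n),\pi[Y])$. Since $\varphi$ is $\Sigma_1$, so does $A$.

Conversely, suppose $A\models\varphi(\pi(n),\pi[Y])$. Form the disjoint union of $G[Y]$ with a small graph that has nodes for the witnesses, and make it full. This graph and the inclusion map witness $\varphi^*(b,n,Y)$ for some $b\in I$.
\end{proof}

\begin{theorem}[$\KP$]\label{admissible}
The class $A$ satisfies each axiom of $\KP+\HC+\neg\AxBeta$. An $L_2$ sentence holds in $A$ iff it holds in $\M$.
\end{theorem}

\begin{proof}
Extensionality and $\in$-induction hold in every transitive class, and Infinity holds because $\omega\in A$. If $G$ is small and full, then every subset of $t_G$ definable over $(t_G,\in)$ has the form $\pi_G[Y]$ with $Y$ arithmetical in $G$. So it belongs to $A$. This gives Pair, Union, and $\Delta_0$ Separation.

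For Collection, suppose $A\models\forall x\in a\,\exists v\,\delta(x,v)$ with $\delta$ in $\Delta_0$. Choose a small graph $G$ with $a$ and the parameters in $t_G$. Let $N=\pi_G^{-1}[a]\in\M$, and let $\varphi(x,y)$ be $\exists v\,\delta(x,v)$. By Lemma \ref{translate}, the set
$$S=\{b\in\Lambda:\M\models\forall n\in N\,\varphi^*(b,n,\emptyset)\}$$
includes $\Lambda\setminus I$. It is $\Sigma^1_1$-definable in $\M$, so it contains some $b\in I$ by Lemma \ref{spill}(2). By $\Sigma^1_1$ choice, $\M$ contains a sequence of witnessing graphs $G'_n$, for $n\in N$, all of height at most $b$. Their disjoint union $H$ is small. The set $t_H$ belongs to $A$ by Lemma \ref{subsets}(1), and it contains a witness $v$ for each $x\in a$.

Lemma \ref{subsets}(3) gives $\HC$, and Lemma \ref{subsets}(2) gives the claim about $L_2$ sentences. Finally, every nonempty subset of $\Lambda$ in $A$ belongs to $\M$ and so has a least element. Thus $A$ regards $\Lambda$ as a well-order. A collapse of $\Lambda$ in $A$ would be an actual isomorphism with an ordinal, so $\AxBeta$ fails in $A$.
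\end{proof}

\section{Reduction and fixed points}\label{reduction}

In this section we prove Theorems \ref{main} and \ref{general}. We first show how the axioms true in $\M$ determine the principles true in $A$. We then derive the matching lower bounds.

\subsection{Interpolation}

Let $(\M,\Lambda)$ be a suitable pair and let $A=A(\M,\Lambda)$. The next lemma removes the reference to $I$ from Lemma \ref{translate}, provided that we treat two incompatible formulas at once.

\begin{lemma}[$\KP$]\label{interpolate}
Let $G=(D,E,\rho)$ be a small graph with collapse $\pi$. Let $\varphi(x,y)$ and $\psi(x,y)$ be $\Sigma_1$ formulas with parameters from $t_G$ such that
$$A\models\forall x\in t_G\,\forall y\subseteq t_G\,\neg\big(\varphi(x,y)\wedge\psi(x,y)\big).$$
There are $\Sigma^1_1$ formulas $\varphi'$ and $\psi'$ with parameters from $\M$ such that, for all $n\in D$ and all $Y\subseteq D$ in $\M$:
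\begin{enumerate}
\item $\M\models\neg\big(\varphi'(n,Y)\wedge\psi'(n,Y)\big)$;
\item if $A\models\varphi(\pi(n),\pi[Y])$, then $\M\models\varphi'(n,Y)$, and likewise for $\psi$ and $\psi'$.
\end{enumerate}
In particular, if $\varphi$ and $\psi$ are complementary on these arguments, then the relation $A\models\varphi(\pi(n),\pi[Y])$ is $\Delta^1_1$-definable in $\M$.
\end{lemma}

\begin{proof}
The set
$$S=\big\{b\in\Lambda:\M\models\exists n\in D\,\exists Y\subseteq D\,\big(\varphi^*(b,n,Y)\wedge\psi^*(b,n,Y)\big)\big\}$$
is $\Sigma^1_1$-definable in $\M$. By Lemma \ref{translate}(2) it is disjoint from $I$. So by Lemma \ref{spill}(2) there is $c\in\Lambda\setminus I$ with $c\notin S$. Let $\varphi'(n,Y)$ be $\varphi^*(c,n,Y)$, and let $\psi'(n,Y)$ be $\psi^*(c,n,Y)$. Then (1) holds because $c\notin S$, and (2) holds because $c$ lies above $I$. In the complementary case, the relation is defined both by $\varphi'$ and by $\neg\psi'$.
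\end{proof}

We also need fixed points for monotone $\Delta^1_1$ operators, a principle studied in \cite{bj-gamma}. We include a proof, which follows the pseudo-hierarchy argument of Avigad \cite{avigad}.

\begin{lemma}[$\ATR$]\label{delta-fp}
Suppose that $\Gamma$ is a monotone operator on sets of numbers and that the relation $n\in\Gamma(Y)$ is $\Delta^1_1$. Then $\Gamma$ has a fixed point.
\end{lemma}

\begin{proof}
A \emph{hierarchy} on a linear order $L$ is a family $(H_b)_{b\in L}$ such that $H_b=\Gamma(H_{<b})$, where $H_{<b}=\bigcup_{a<b}H_a$. By $\Sigma^1_1$ choice, the relation $X=\Gamma(Y)$ and the property of being a hierarchy are $\Delta^1_1$. By monotonicity, $a<b$ implies $H_a\subseteq H_b$.

Let $L$ be a well-order. Two hierarchies on an initial segment of $L$ agree, since they cannot have a least point of difference. Consider the property of $(n,b)$ that some hierarchy on $\{a:a\le b\}$ has $n\in H_b$, and the property that some such hierarchy has $n\notin H_b$. These are incompatible and $\Sigma^1_1$. Let $K$ separate them, and put $K_b=\{n:(n,b)\in K\}$. The set $\{b:K_b\ne\Gamma(K_{<b})\}$ exists by $\Delta^1_1$ comprehension. If it had a least element $b$, then $(K_a)_{a<b}$ followed by $\Gamma(K_{<b})$ would be a hierarchy, and the choice of $K$ would give $K_b=\Gamma(K_{<b})$. So this set is empty, and $(K_b)_{b\in L}$ is a hierarchy.

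Thus every well-order carries a hierarchy in which each number that appears at all appears at a least stage. This is a $\Sigma^1_1$ property. By Theorem \ref{quoted}(4), there is such a hierarchy $H$ on an order with a descending sequence $b_0>b_1>\cdots$.

Put $Z=\bigcap_iH_{b_i}$. For each $i$ we have $Z\subseteq H_{b_{i+1}}\subseteq H_{<b_i}$, so $\Gamma(Z)\subseteq H_{b_i}$. Hence $\Gamma(Z)\subseteq Z$. Conversely, let $n\in Z$, and let $b$ be least with $n\in H_b$. Then $b\le b_i$ for all $i$, so $H_{<b}\subseteq Z$. Hence $n\in\Gamma(H_{<b})\subseteq\Gamma(Z)$.
\end{proof}

\begin{theorem}[$\KP$]\label{upper}
Let $(\M,\Lambda)$ be a suitable pair and let $A=A(\M,\Lambda)$.
\begin{enumerate}
\item If $\M\models\ATR$, then $A$ satisfies each instance of $\Red$ and of $\FP$.
\item If $\M\models\PCA$, then $A$ also satisfies each instance of $\SBS$.
\end{enumerate}
\end{theorem}

\begin{proof}
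Given an instance, choose a small graph $G=(D,E,\rho)$ such that $t_G$ contains its parameters and bounding sets. Let $\pi$ be the collapse of $G$.

For $\Red$, suppose that $\varphi(x)$ and $\psi(x)$ are incompatible on $a$ in $A$. Apply Lemma \ref{interpolate} to $x\in a\wedge\varphi(x)$ and $x\in a\wedge\psi(x)$. By $\Sigma^1_1$ separation in $\M$, there is $Z\subseteq D$ in $\M$ that contains every $n\in D$ with $\varphi'(n,\emptyset)$ and no $n$ with $\psi'(n,\emptyset)$. Let $z=\pi[Z]\in A$, and let $x\in a$. If $\varphi(x)$ holds, then all nodes collapsing to $x$ are in $Z$, so $x\in z$. If $\psi(x)$ holds, then none of them is in $Z$, so $x\notin z$.

For $\FP$, let $F$ be a monotone $\Sigma_1$ operator of $A$ that is bounded by $a$. For $Y\in\M$ put
$$\Gamma(Y)=\pi^{-1}\big[F(\pi[Y\cap D])\big].$$
By Lemma \ref{subsets}(1), $\Gamma$ is a monotone operator on the sets of $\M$. The relations $x\in F(y)$ and $x\notin F(y)$ are both $\Sigma_1$ over $A$. So by Lemma \ref{interpolate}, the relation $n\in\Gamma(Y)$ is $\Delta^1_1$ in $\M$. Lemma \ref{delta-fp}, applied in $\M$, gives $Z=\Gamma(Z)$. Then $Z\subseteq D$, and since $F(\pi[Z])\subseteq a\subseteq t_G$ we get $\pi[Z]=F(\pi[Z])$.

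For $\SBS$, let $a,a',\varphi,\psi$ satisfy its hypothesis in $A$. Apply Lemma \ref{interpolate} to the complementary formulas
$$x\in a\wedge y\subseteq a'\wedge\varphi(x,y)\qquad\text{and}\qquad x\notin a\vee y\nsubseteq a'\vee\psi(x,y).$$
By comprehension in $\M$, the set $Z=\{n\in D:\M\models\exists Y\subseteq D\,\varphi'(n,Y)\}$ belongs to $\M$. Every subset of $a'$ in $A$ has the form $\pi[Y]$ with $Y\in\M$. So $\pi[Z]$ is the required set.
\end{proof}

\subsection{Lower bounds}

The implications we need in the other direction are elementary; compare \cite{bj-red,js}.

\begin{lemma}[$\KP$]\label{lower}
\leavevmode
\begin{enumerate}
\item $\SAC$ holds.
\item Each of $\Red$ and $\FP$ implies $\ATR$.
\item $\Red$ implies $\BPI$.
\item $\SBS$ implies $\LFP$, and $\LFP$ implies $\PCA$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Kleene normal form theorem, it suffices to choose paths through a sequence of trees $T_k$, each of which has a path. By Collection, some set $u$ contains a path through each $T_k$. Let $T'_k$ consist of the initial segments of the paths through $T_k$ that lie in $u$. The sequence $(T'_k)$ exists by $\Delta_0$ Separation. These trees are nonempty and have no leaves, so their leftmost paths are uniformly arithmetical in that sequence.

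(2) $\Sigma^1_1$ formulas are $\Sigma_1$. A positive arithmetical operator, applied to $x\cap\omega$, is a set-bounded monotone $\Sigma_1$ operator. Now apply Theorem \ref{quoted}(1) and (2).

(3) Suppose that $F$ injects the universe into $a$. The $\Sigma_1$ formulas $\exists y\,(F(y)=x\wedge x\notin y)$ and $\exists y\,(F(y)=x\wedge x\in y)$ are incompatible. If $z$ separates them on $a$, then $F(z)\in z$ iff $F(z)\notin z$.

(4) Let $F$ be monotone and bounded by $a$. Call $y\subseteq a$ \emph{closed} if $F(y)\subseteq y$. Under $\SBS$, the intersection $z$ of all closed sets is a set. By monotonicity $F(z)\subseteq z$. Then $F(z)$ is closed, so $z\subseteq F(z)$. Thus $z$ is the least fixed point.

Now assume $\LFP$, and let $z$ be the least fixed point of such an $F$. We claim that $z$ is included in every closed set $c$. Indeed, the operator $x\mapsto F(x\cap c)$ has a fixed point $y$, and $y\subseteq F(c)\subseteq c$. So $y=F(y)$, and $z\subseteq y\subseteq c$.

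Given nonempty trees $T_k$, let $a=\{(k,s):s\in T_k\}$. Let $F(x)$ consist of all $(k,s)\in a$ such that $(k,s')\in x$ for every child $s'$ of $s$ in $T_k$, and let $z$ be its least fixed point. If $(k,\emptyset)\notin z$, we obtain a path through $T_k$ by repeatedly taking the least child outside $z$. If $f$ is a path through $T_k$, then $a\setminus\{(k,f{\upharpoonright}i):i\in\omega\}$ is closed, so $(k,\emptyset)\notin z$. Theorem \ref{quoted}(3) now gives $\PCA$.
\end{proof}

\subsection{The main theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Let $\sigma$ be $\SAC$, $\ATR$, or $\PCA$, according to the item. Let $U$ be one of the set theories listed in that item. By Lemma \ref{lower} and Theorem \ref{analysis}(1), $U$ contains $\sigma+\TI$.

Conversely, suppose that $U$ proves an $L_2$ sentence $\theta$. For each axiom of $U$, the theory $\KP$ proves that it holds in $A(\M,\Lambda)$ whenever $(\M,\Lambda)$ is a suitable pair with $\M\models\sigma$. This follows from Theorems \ref{admissible} and \ref{upper} together with Lemma \ref{lower}(3) and (4). Relativize the proof of $\theta$ to $A(\M,\Lambda)$ and apply the last claim of Theorem \ref{admissible}. We find that $\KP$ proves $\M\models\sigma\to\theta$ for every suitable pair. By Theorem \ref{transfer}, $\SAC+\TI\vdash\sigma\to\theta$. Since $\sigma$ implies $\SAC$, we conclude that $\sigma+\TI\vdash\theta$.
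\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The first claim is part of Theorem \ref{general}. By Theorem \ref{analysis}(1), $\BI$ contains $\ATR+\TI$. So every $\Pi^1_1$ theorem of $\KP+\Red$ is provable in $\BI$. By Theorem \ref{analysis} it is then provable in some $\ACA+\WO(\alpha)$, and hence in $\KP$. In particular, the two set theories have the same provable recursive well-orders.
\end{proof}

\begin{remark}
The same proof shows that all theories in item (2) of Theorem \ref{general} are $\Pi^1_1$-conservative over $\KP$. None is $\Pi^1_2$-conservative, since $\ATR$ is a $\Pi^1_2$ sentence that fails in $L_{\omega_1^{\mathrm{CK}}}$.
\end{remark}

\section{Transitive models}\label{models}

We now work in ordinary set theory and apply the construction to orders that really are ill-founded.

\begin{proof}[Proof of Theorem \ref{transitive}]
Let $U_0$ be $\BI+\neg\PCA$ and let $U_1$ be $\BI+\PCA$. Both have countable $\omega$-models, indeed countable $\beta$-models \cite[\textsection VII.2]{simpson}. The codes of $\omega$-models of $U_i$ form a nonempty $\Sigma^1_1$ class. By the Gandy basis theorem \cite[\textsection III.1]{sacks}, there is such a code $W_i$ in which Kleene's $\mathcal O$ is not hyperarithmetical. Let $\M_i$ be the model it codes.

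The set of indices of recursive linear orders that $\M_i$ regards as well-orders is arithmetical in $W_i$. It contains the indices of all recursive well-orders, and the latter form a complete $\Pi^1_1$ set. So it also contains the index of an ill-founded order $\Lambda_i$. Since $\M_i\models\BI$, the pair $(\M_i,\Lambda_i)$ is suitable.

Let $A_i=A(\M_i,\Lambda_i)$. By Theorem \ref{admissible}, this is an admissible set containing $\omega$. Each of its elements has rank at most $|b|$ for some $b$ in the well-founded part of $\Lambda_i$, and each such $|b|$ is recursive. So $A_i$ has height $\omega_1^{\mathrm{CK}}$.

By Theorem \ref{upper} and Lemma \ref{lower}, both sets satisfy $\Red$, $\FP$, and $\BPI$, and $A_1$ also satisfies $\SBS$ and $\LFP$. Since $\PCA$ fails in $\M_0$, Lemma \ref{lower}(4) shows that $\LFP$ fails in $A_0$. Finally, $\Sigma_1$ Separation implies $\AxBeta$ \cite[\textsection I.9]{barwise}, and $\AxBeta$ fails in $A_1$.
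\end{proof}

\end{document}
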